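\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Rational connectedness in terminal families]{Rational connectedness is not open\\ for terminal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The birational theory of uniruled varieties treats separately those which are rationally connected and those which are not. Smooth deformations respect this division. We show that deformations within the category of the Minimal Model Program do not: a rationally connected $\Q$-factorial Gorenstein terminal variety can be a flat limit of projective bundles over manifolds of general type, even when its singularities have arbitrarily large codimension and discrepancies. Openness of rational connectedness first fails in dimension two for klt, three for canonical and four for terminal singularities. It never fails for locally factorial klt varieties.
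\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The first invariant of a uniruled variety $X$ is the dimension $r(X)$ of the base of the maximal rationally connected (MRC) fibration of a resolution of $X$. It vanishes exactly when $X$ is rationally connected. In \cite{Laz19}, Lazi\'c used this fibration to deduce the existence of good models for pairs with $0<r(X)<\dim X$ from the same statement in lower dimensions, and he reduced the case $r(X)=0$ to a separate conjecture. Proofs of abundance in all dimensions have since been announced \cite{Ope26,HJL26}. The same division into two cases now appears in work on the termination of flips \cite{Tra26}.

This paper determines how far the division is respected by deformations. The invariant $r$ is constant in smooth projective families, see \cite{KMM92} and \cite[Chapter IV]{Kol96}, and rational connectedness specialises to klt fibres by Hacon and M\textsuperscript{c}Kernan \cite{HM07}. It need not pass from a klt special fibre to the general fibre: rational surfaces with quotient singularities deform to Enriques surfaces \cite{Hor78} and to surfaces of general type \cite{LP07}. In those examples, however, uniruledness already fails to deform, which cannot happen with canonical singularities. One might therefore expect the problem to disappear for terminal varieties, or at least for $\Q$-factorial ones. Our main result shows that it does not.

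Throughout, a \emph{family} is a flat projective morphism $\X\to T$ to a smooth curve with a marked point $0$, whose fibres $X_t$ are normal and irreducible.

\begin{thmA}\label{thm:main}
For every integer $N\geq2$ there is a family $\X\to T$ with the following properties.
\begin{enumerate}[\normalfont (a)]
\item For $t\neq0$, the fibre $X_t$ is a projective bundle over a smooth variety of general type of dimension $3N$.
\item The fibre $X_0$ is rationally connected, $\Q$-factorial, Gorenstein and terminal.
\item The singular locus of $X_0$ has codimension $3N$, and every divisor over $X_0$ whose centre lies in it has log discrepancy at least $N$.
\end{enumerate}
\end{thmA}

Thus no lower bound on the discrepancies, or on the codimension of the singular locus, makes rational connectedness open. The varieties in Theorem \ref{thm:main} have large dimension. A different construction gives small examples, whose special fibres are even rational.

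\begin{thmA}\label{thm:small}
\begin{enumerate}[\normalfont (a)]
\item There is a family of threefolds such that $X_t$ is a $\PP^1$-bundle over an Enriques surface for $t\neq0$, while $X_0$ is rational, Gorenstein and canonical, and has exactly one singular point.
\item For every $n\geq4$ there is a family of $n$-folds such that $X_t$ is smooth with $r(X_t)=2$ for $t\neq0$, while $X_0$ is rational and terminal.
\end{enumerate}
\end{thmA}

The idea behind Theorem \ref{thm:main} is the following. We pull back a net of hypersurfaces of degree $d$ in $\PP^{m-1}$ along the map $\PP^2\to\PP^2$ given by a net of conics. If $d<m<3d/2$, the result is of general type, but it becomes rationally connected when the conics acquire a base point. The limit can be chosen to have a single singularity, the quotient of an ordinary $d$-fold point by the group $\mu_d$. The ordinary point itself has large discrepancies, so all small discrepancies come from the group. Since the group acts on the whole family, we can raise them by twisting a projective space with it. Adding dimensions in order to improve singularities is a familiar device; Totaro \cite{Tot16} used it to show that rationality does not specialise among terminal varieties.

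For the classical degeneration of Enriques surfaces, twisting alone does not give a terminal variety, since the index one cover has a node. The proof of Theorem \ref{thm:small} deals with this by combining the two simultaneous resolutions of the node into one variety, on which the Enriques involution acts. This variety is a master space in the sense of Thaddeus \cite{Tha96}, and its rank two bundle is analogous to the bundles of Hacking \cite{Hac13}.

\medskip

The last section contains results in the positive direction.

\begin{thmA}\label{thm:positive}
Let $\X\to T$ be a family such that $X_0$ is klt. Then $r(X_0)\leq r(X_t)$ for general $t$. Equality holds in each of the following cases:
\begin{enumerate}[\normalfont (a)]
\item $X_0$ is locally factorial, or has a small projective modification which is locally factorial,
\item $X_0$ is canonical and $\dim X_0\leq2$,
\item $X_0$ is terminal and $\dim X_0\leq3$.
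\end{enumerate}
\end{thmA}

The inequality is essentially contained in \cite{HM07}. Part (a) adapts to families an argument of Greb, Kebekus and Peternell \cite{GKP14}, who showed that rationally connected factorial klt varieties have no reflexive pluri-forms. Part (c) is close to Ou's analysis of such forms on terminal threefolds \cite{Ou16}. Together with Theorem \ref{thm:small} and the surface examples above, we obtain:

\begin{corA}
The smallest dimension in which a rationally connected variety with klt, canonical or terminal singularities deforms to a variety which is not rationally connected is $2$, $3$ or $4$, respectively.
\end{corA}

These results are more modest than the abundance theorems quoted above, and they do not address the termination of flips, which remains open. None of the proofs depends on \cite{Ope26,HJL26}.

\section{Preliminaries}\label{sec:prelim}

All varieties are defined over $\C$. We follow \cite{KM98}, except that $A_{X,\Delta}(E)$ denotes the \emph{log} discrepancy of a divisor $E$ over a pair $(X,\Delta)$; we omit $\Delta$ when it is zero. The sheaf of reflexive $p$-forms on a normal variety $X$ is denoted by $\Omega_X^{[p]}$. The base of a family may always be shrunk around $0$. Recall that quotients by reductive groups preserve flatness over $T$ and commute with passing to fibres.

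\subsection*{Finite quotients}

Let a finite group $G$ act on a normal $\Q$-Gorenstein variety $Z'$, freely in codimension one, and set $Z=Z'/G$. Let $E$ be a divisor over $Z$, and let $E'$ be a divisor over $Z'$ lying above it with ramification index $e$. By the proof of \cite[Proposition 5.20]{KM98} we have
\begin{equation}\label{eq:ram}
A_{Z'}(E')=e\,A_Z(E),
\end{equation}
and similarly for a pair on $Z$ and its pullback. The inertia group of $E'$ has order $e$, and it fixes the centre of $E'$ on $Z'$ pointwise.

\subsection*{Reflexive forms and conic bundles}

We use the following results from \cite[Theorems 1.4 and 7.2]{GKKP11} and \cite[Theorem 1.2.7]{MP08}.

\begin{thm}\label{thm:GKKP}
Let $X$ be a projective klt variety and let $\pi\colon W\to X$ be a resolution. Then:
\begin{enumerate}[\normalfont (a)]
\item $\pi_*\Omega_W^p=\Omega_X^{[p]}$ for all $p$,
\item if $L$ is a $\Q$-Cartier Weil divisor with $\OO_X(L)\subseteq\Omega_X^{[p]}$, then $\kappa(X,L)\leq p$.
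\end{enumerate}
\end{thm}

\begin{thm}\label{thm:MP}
If $X\to S$ is a Mori fibre space from a terminal threefold to a surface, then $S$ has canonical singularities.
\end{thm}

\subsection*{MRC fibrations}

By \cite[Corollaries 1.3 and 1.4]{GHS03}, a variety fibred in rationally connected varieties over a rationally connected base is rationally connected, and the base of an MRC fibration is not uniruled. In particular, a smooth model of this base has pseudoeffective canonical divisor \cite[Corollary 0.3]{BDPP}.

If $X$ is projective and klt, then by \cite[Corollary 1.5]{HM07} its maximal rationally chain connected fibration agrees birationally with the MRC fibration of a resolution. Therefore:
\begin{equation}\label{eq:chain}
\begin{gathered}
\text{a rationally chain connected closed subset through a very}\\
\text{general point of $X$ has dimension at most $\dim X-r(X)$.}
\end{gathered}
\end{equation}
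The next lemma is standard.

\begin{lem}\label{lem:forms}
Let $X$ be a normal projective variety, and let $g\colon X\dashrightarrow S$ be an almost holomorphic fibration whose general fibre is rationally connected and lies in $X_{\reg}$. Let $L$ be a pseudoeffective $\Q$-Cartier Weil divisor with $\OO_X(L)\subseteq\Omega_X^{[p]}$. Then $p\leq\dim S$. If equality holds, then $\OO_X(L)$ and $g^*\omega_S$ agree at the generic point of $X$.
\end{lem}

\begin{proof}
Set $s=\dim S$; we may assume that $s<\dim X$. Let $c\colon\PP^1\to F$ be a very free curve through a general point of a general fibre $F$. Such curves cover $X$, hence $\deg c^*L\geq0$. The bundle $c^*\Omega_X^p$ has a filtration with quotients
$$\textstyle\bigwedge^{p-j}\OO_{\PP^1}^{\oplus s}\otimes c^*\Omega_F^j,\qquad 0\leq j\leq p,$$
and these are sums of line bundles of negative degree when $j>0$. Thus the nonzero map $c^*\OO_X(L)\to c^*\Omega_X^p$ factors through the term with $j=0$, which is the pullback of $\Omega_S^p$.
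\end{proof}

\section{Proofs of the main results}

In this section we construct the families in Theorems \ref{thm:main} and \ref{thm:small}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $d=2N+1$ and $m=3N+1$, so that
\begin{equation}\label{eq:md}
m-d=N\quad\text{and}\quad 2m<3d.
\end{equation}

\medskip

\emph{Step 1.}
In this step we construct an auxiliary family $\mathcal R\to T$.

Let $f=(f_1,f_2,f_3)$ be a general triple of forms of degree $d$ in $x=(x_1,\dots,x_m)$. For $y=(y_0,y_1,y_2)$ and $t\in T\subseteq\A^1$, put
$$q_t(y)=\big(y_0y_1+y_2^2,\ \ y_0y_2+y_1^2,\ \ y_1y_2+ty_0^2\big).$$
The net $q_0$ has the unique base point $(1:0:0)$. After shrinking $T$, the net $q_t$ is basepoint free for $t\neq0$. With one more variable $p$, let
$$U=\big\{(x,p,y,t)\mid (x,p)\neq0,\ y\neq0,\ f(x)=p\,q_t(y)\big\}.$$
The torus $\Gm^2$ acts on $U$ by
$$(\lambda,\mu)\cdot(x,p,y,t)=(\lambda x,\ \lambda^d\mu^{-2}p,\ \mu y,\ t).$$
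The quotient $\mathcal R=U/\Gm^2$ is closed in a $\PP(1^m,d)$-bundle over $\PP^2\times T$, hence it is projective over $T$.

At a point with $x\neq0$, the vector $f(x)$ takes every value as $f$ varies. By generic smoothness, $U_t\cap\{x\neq0\}$ is therefore smooth of codimension $3$, both for $t=0$ and for general $t$. We may assume that this holds for all $t\in T$. The torus acts freely on this locus.

The locus $\{x=0\}\subseteq U$ is a single orbit, given by $t=y_1=y_2=0$. Setting $p=y_0=1$, we see that its image has a neighbourhood in $R_0$ of the form $C/\mu_d$, where
$$C=\big\{f_1=y_1+y_2^2,\ \ f_2=y_2+y_1^2,\ \ f_3=y_1y_2\big\}\subseteq\A^{m+2}$$
and $\mu_d$ acts by scaling $x$. The first two equations eliminate $y_1$ and $y_2$ near the origin $o\in C$. So $(C,o)$ is analytically a hypersurface in $\C^m$ with equation
$$f_3(x)+(\text{terms of degree at least }2d)=0.$$
This is an ordinary $d$-fold point. Its blowup $\beta\colon\widetilde C\to C$ is a resolution, and by \eqref{eq:md} the exceptional divisor $F$ satisfies
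\begin{equation}\label{eq:blowup}
K_{\widetilde C}=\beta^*K_C+(N-1)F.
\end{equation}

It follows that every $U_t$ is a normal complete intersection and that $U$ is flat over $T$. The fibres of the projection $R_t\to\PP^2$ are cut out by three ample divisors in $\PP(1^m,d)$, so they are nonempty and connected. Thus each $R_t$ is normal and connected, and $\mathcal R\to T$ is a family of varieties of dimension $m-1=3N$.

\medskip

\emph{Step 2.}
We show that the smooth variety $R_t$ is of general type for $t\neq0$.

Let $H$ and $H'$ be the divisor classes on $R_t$ of the coordinates $x_i$ and $y_j$, respectively. The effective divisor $P=\{p=0\}$ has class $dH-2H'$, and the three equations have class $dH$. Adjunction gives
$$K_{R_t}\sim 3dH-(mH+3H'+P)\sim_\Q\Big(\frac{3d}{2}-m\Big)H+\frac12P.$$
The morphism $q_t\colon\PP^2\to\PP^2$ is surjective, hence so is the morphism $R_t\to\PP^{m-1}$ given by $x$. Therefore $H$ is big, and $K_{R_t}$ is big by \eqref{eq:md}.

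\medskip

\emph{Step 3.}
We show that $R_0$ is rationally connected.

The open subset of $R_0$ where $p\neq0$ and $[y]\neq(1:0:0)$ is
$$R^\circ=\big\{([x],[y])\in\PP^{m-1}\times\PP^2\mid f(x)\neq0,\ q_0(y)\neq0,\ [f(x)]=[q_0(y)]\big\}.$$
Consider the morphism $R^\circ\to\PP^1$ given by $(y_1:y_2)$. On the line $y=(y_0,as,bs)$ we have
$$q_0(y)=s\,\big(y_0\,(a,b,0)+s\,(b^2,a^2,ab)\big).$$
If $ab\neq0$, then $q_0$ maps the part $s\neq0$ of this line isomorphically onto an open subset of a line in $\PP^2$. Let $\sum c_iz_i=0$ be the equation of the latter. Then the fibre of $R^\circ$ over $(a:b)$ is a nonempty open subset of the hypersurface
$$\textstyle\{\sum c_if_i=0\}\subseteq\PP^{m-1}.$$
Since $f$ is general, this hypersurface is smooth for general $(a:b)$. It is Fano as $d<m$, hence rationally connected \cite[Theorem V.2.13]{Kol96}. Thus $R_0$ is rationally connected by \cite{GHS03}.

\medskip

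\emph{Step 4.}
Pick integers $k,l\geq Nd$ such that
\begin{equation}\label{eq:kl}
k\equiv m\quad\text{and}\quad l\equiv-m\pmod d.
\end{equation}
Let $(\lambda,\mu)\in\Gm^2$ act on $\PP=\PP^{k+l-1}$ by fixing the first $k$ coordinates and multiplying the last $l$ coordinates by $\lambda$. Set
$$\X=(U\times\PP)/\Gm^2.$$
This is a family over $T$, and $\X\to\mathcal R$ is the projectivisation of a vector bundle away from the image of $o$. Step 2 gives (a), and Step 3 shows that $X_0$ is rationally connected.

It remains to study the singularities of $X_0$, which lie in the open subset $(C\times\PP)/\mu_d$. Each nontrivial element of $\mu_d$ has the fixed locus
\begin{equation}\label{eq:fixed}
\{o\}\times\big(\PP^{k-1}\sqcup\PP^{l-1}\big).
\end{equation}
Hence the singular locus of $X_0$ is the image of $\{o\}\times\PP$, and it has codimension $3N$.

The variety $C\times\PP$ is a local complete intersection which is smooth in codimension three, so it is locally factorial by \cite[Expos\'e XI, Corollaire 3.14]{SGA2}. Therefore $X_0$ is $\Q$-factorial and Cohen--Macaulay. The residue generator of $\omega_C$ has weight $m$ under $\mu_d$. The fibres of $\omega_\PP$ along the two components in \eqref{eq:fixed} have weights $l$ and $-k$. By \eqref{eq:kl}, all stabilisers act trivially on the fibres of $\omega_{C\times\PP}$, and so $X_0$ is Gorenstein.

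\medskip

\emph{Step 5.}
Finally, let $E$ be a divisor over $X_0$ with centre in the singular locus. Let $E'$ be a divisor over $C\times\PP$ above $E$, with ramification index $e\leq d$.

If $e=1$, we use that the centre of $E'$ on the smooth variety $\widetilde C\times\PP$ lies in $F\times\PP$. Then \eqref{eq:ram} and \eqref{eq:blowup} give
$$A_{X_0}(E)=A_{C\times\PP}(E')\geq1+(N-1)=N.$$
If $e>1$, then the centre of $E'$ on $C\times\PP$ lies in \eqref{eq:fixed}. Its centre on $\widetilde C\times\PP$ therefore has codimension at least $\min\{k,l\}\geq Nd$, and
$$A_{X_0}(E)=\frac1eA_{C\times\PP}(E')\geq\frac1dA_{\widetilde C\times\PP}(E')\geq N.$$
This proves (c). As $N\geq2$, it also shows that $X_0$ is terminal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We start from Horikawa's description of Enriques surfaces by double covers of a quadric \cite{Hor78}.

\medskip

\emph{Step 1.}
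Let $Q=\PP^1\times\PP^1$ with affine coordinates $x,y$, and let $\tau(x,y)=(-x,-y)$. Lift $\tau$ to $M=\OO_Q(1,1)$ so that the section given by the monomial $1$ is invariant. The invariant and anti-invariant parts of $H^0(Q,M^{\otimes2})$ are
$$V^+=\langle1,\,x^2,\,xy,\,y^2,\,x^2y^2\rangle\quad\text{and}\quad V^-=\langle x,\,y,\,x^2y,\,xy^2\rangle.$$
The base scheme of $V^-$ is the reduced set of the four fixed points of $\tau$. The system $V^+$ is basepoint free, and the subsystem $V_0^+=\langle x^2,xy,y^2,x^2y^2\rangle$ has the origin as its only base point.

Pick general $L_1,L_2\in V^-$ and $G\in V_0^+$, and put $G_t=G+t$. Then $L_1,L_2$ are local coordinates at each fixed point of $\tau$. After shrinking $T\subseteq\A^1$, the only common zero of $L_1,L_2,G_t$ on $Q\times T$ is the origin over $t=0$.

Let $a=(a_1,a_2)$ and $b=(b_1,b_2)$ be fibre coordinates on the total space of $M^{\oplus4}$ over $Q\times T$. Define the subscheme $U$ by
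\begin{equation}\label{eq:U}
a_1b_1=L_1,\qquad a_2b_2=L_2,\qquad a_1b_2-a_2b_1=G_t.
\end{equation}
It has exactly one point $o$ with $a=b=0$.

We claim that $U\to T$ is smooth away from $o$, after shrinking $T$. Away from the fixed points of $\tau$ this follows from generic smoothness, applied for $t=0$ and for general $t$. Near a fixed point, the first two equations in \eqref{eq:U} eliminate the coordinates on $Q$, so $U_t$ is a hypersurface in an open subset of $\C^4$. The differential of $G_t$ vanishes at the fixed point. Hence, over that point, the equation of the hypersurface has the same differential as $a_1b_2-a_2b_1$, which is nonzero unless $a=b=0$. This proves the claim.

The same elimination shows that $a,b$ are local coordinates on $U$ at $o$, and that
\begin{equation}\label{eq:node}
t=a_1b_2-a_2b_1+(\text{terms of degree at least }4).
\end{equation}
Thus $U_0$ has an ordinary double point at $o$. In particular, $U_0$ is Gorenstein and terminal.

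\medskip

\emph{Step 2.}
Let $\Gamma\subseteq\mathrm{SL}_2$ be the normaliser of the diagonal torus. It is generated by $\Gm$ and an element $\sigma$ with $\sigma^2=-1$. Let it act on $U$ by
$$\lambda\cdot(a,b)=(\lambda a,\lambda^{-1}b)\quad\text{and}\quad\sigma\cdot(a,b)=(\tau b,-\tau a),$$
where $\sigma$ covers $\tau$. The equations \eqref{eq:U} are preserved. Every element of $\Gamma\setminus\Gm$ has square $-1$, and $\Gm$ acts freely on $U\setminus\{o\}$. Therefore $\Gamma$ acts freely on $U\setminus\{o\}$.

The $\Gm$-invariants are generated over $Q\times T$ by $w=a_1b_2+a_2b_1$. Hence $S_t=U_t/\!\!/\Gm$ is the double cover
$$w^2=G_t^2+4L_1L_2$$
of $Q$, and $\sigma$ induces the involution $\iota(x,y,w)=(-x,-y,-w)$. Set $R_t=S_t/\iota$.

Away from the common zero of $L_1,L_2,G_t$, both $a$ and $b$ are nonzero. There $U_t\to S_t$ is a $\Gm$-torsor and $U_t\to R_t$ is a $\Gamma$-torsor. So for $t\neq0$, the surface $S_t$ is a smooth K3 surface and $R_t$ is an Enriques surface. The fibre of $U_0$ over the origin is the surface $\{a=0\}\cup\{b=0\}$, so the threefold $U_0$ is irreducible.

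The surface $S_0$ is a K3 surface with one node, which is the only fixed point of $\iota$. The involution multiplies the form $dx\wedge dy/w$ by $-1$. Thus $R_0$ is klt with $K_{R_0}\sim_\Q0$, and it is not Gorenstein, hence not canonical. On its minimal resolution, the anticanonical divisor is then $\Q$-linearly equivalent to a nonzero effective divisor, so all plurigenera vanish. The irregularity vanishes too, since $R_0$ is dominated by a K3 surface. By Castelnuovo's criterion, $R_0$ is rational.

\medskip

\emph{Step 3.}
In this step we prove (a). Let $\Gamma$ act on $\PP^1$ and on $\OO_{\PP^1}(1)$ through
$$\lambda\cdot(u,v)=(\lambda u,\lambda^{-1}v)\quad\text{and}\quad\sigma\cdot(u,v)=(v,-u).$$
The invariant sections under $\Gm$ are generated by $uv$, $a_iv$ and $b_iu$. So the semistable locus in $U\times\PP^1$, relative to $U/\!\!/\Gamma$, is
$$W=\{uv\neq0\}\cup\{av\neq0\}\cup\{bu\neq0\}.$$
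All stabilisers on $W$ are finite. Hence the geometric quotient $\X=W/\Gamma$ exists and is projective over $U/\!\!/\Gamma$, and $\X\to T$ is a family of threefolds.

The action on $W$ is free except along the single orbit $\{o\}\times\{uv\neq0\}$. Therefore $\X\to T$ is smooth away from one point. Over the locus where $U_t\to R_t$ is a torsor, $X_t$ is the projectivisation of the rank two bundle associated with the standard representation of $\Gamma$. By Step 2, $X_t$ is a $\PP^1$-bundle over an Enriques surface for $t\neq0$, and $X_0$ is rational.

The group $\Gamma$ acts transitively on $\{uv\neq0\}\subseteq\PP^1$. The stabiliser of the point $(1:i)$ is $\langle\sigma\rangle\simeq\mu_4$, and
\begin{equation}\label{eq:eigen}
\sigma\cdot(1,i)=i\,(1,i).
\end{equation}
Thus $X_0$ contains $U_0/\mu_4$ as an open subset, and its only singular point is the image of $o$. In the coordinates $a,b$ at $o$, the element $\sigma$ is linear of determinant $1$ and preserves $t$. So it preserves the residue generator of $\omega_{U_0}$ at $o$. It follows that $X_0$ is Gorenstein. It is klt by \eqref{eq:ram}, hence canonical.

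\medskip

\emph{Step 4.}
It remains to prove (b). By taking products with $\PP^{n-4}$, we may assume that $n=4$. Set
$$\mathcal Y=\PP_W\big(\OO\oplus\OO(1)\big)/\Gamma.$$
Then $\mathcal Y\to T$ is a family, and $\mathcal Y\to\X$ is the projectivisation of a vector bundle away from the singular point of $X_0$. So $Y_0$ is rational, and $Y_t$ is smooth with $r(Y_t)=2$ for $t\neq0$.

We show that $Y_0$ is terminal. Its singularities lie in the open subset $Z=Z'/\mu_4$, where $Z'=U_0\times\PP^1$. By \eqref{eq:eigen}, the group $\mu_4$ acts faithfully on $\PP^1$, by scaling a coordinate $z$. Let $D'=U_0\times\{0,\infty\}$, and let $D\subseteq Z$ be its image. The pair $(Z',D')$ is plt. The form $dz/z$ and the residue generator of $\omega_{U_0}$ are invariant, hence $K_Z+D$ is Cartier.

Let $E$ be an exceptional divisor over $Z$, and let $E'$ be a divisor over $Z'$ above it, with ramification index $e$. Then $E'$ is exceptional. If $e=1$, then $A_Z(E)=A_{Z'}(E')>1$, since $Z'$ is terminal. If $e>1$, then the centre of $E'$ is $(o,0)$ or $(o,\infty)$, so the centre of $E$ lies in $D$. The number $A_{Z,D}(E)$ is an integer, and it is positive by \eqref{eq:ram}. Consequently,
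$$A_Z(E)=A_{Z,D}(E)+\operatorname{mult}_ED>1,$$
which finishes the proof.
\end{proof}

\section{On factorial varieties and threefolds}

In this section we prove Theorem \ref{thm:positive}. The canonical bundle of the base of the MRC fibration always specialises to a pseudoeffective sheaf of reflexive forms on $X_0$. The issue is whether this positivity survives on a resolution.

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $n=\dim X_0$, and let $r$ be the dimension of the base of the MRC fibration of a resolution of the geometric generic fibre. Then $r=r(X_t)$ for general $t$. A finite base change does not affect $X_0$. So we may assume that this fibration is a map $\varphi\colon X_\eta\dashrightarrow R_\eta$ over the generic point $\eta\in T$, with $R_\eta$ smooth and projective.

\medskip

\emph{Step 1.}
Take the closure of the family of general fibres of $\varphi$ in the relative Chow variety of $\X\to T$. Its members cover $\X$. Thus every point of $X_0$ lies on a cycle of dimension $n-r$ which is a limit of rationally connected varieties. The support of such a cycle is rationally chain connected, see \cite[Corollary IV.3.5]{Kol96}. Hence $r(X_0)\leq r$ by \eqref{eq:chain}.

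It remains to show that $r(X_0)\geq r$ in the cases (a), (b) and (c). We may assume that $r>0$.

\medskip

\emph{Step 2.}
Fix a relatively ample Cartier divisor $H$ on $\X$. We claim that there is a Weil divisor $L$ on $X_0$ such that $\OO_{X_0}(L)\subseteq\Omega_{X_0}^{[r]}$ and
\begin{equation}\label{eq:psef}
L+\varepsilon H|_{X_0}\text{ is $\Q$-effective for every rational }\varepsilon>0.
\end{equation}

Let $\X^\circ$ be the smooth locus of $\X\to T$; it meets $X_0$ in $(X_0)_{\reg}$. Let $\mathcal L\subseteq\Omega^r_{\X^\circ/T}$ be the saturated subsheaf which agrees generically with $\varphi^*\omega_{R_\eta}$. It is reflexive of rank one on a smooth variety, hence invertible. Since it is saturated, the inclusion does not vanish along the prime divisor $(X_0)_{\reg}$. Its restriction to $(X_0)_{\reg}$ defines $L$.

On a resolution of the map $\varphi$, the pullback of $K_{R_\eta}$ is pseudoeffective and the pullback of $H$ is big. Moreover, $\varphi^*\omega_{R_\eta}\subseteq\mathcal L$ in codimension one on $X_\eta$. So for sufficiently divisible $j$, the line bundle $\mathcal L^{\otimes j}\otimes\OO(j\varepsilon H)$ has a nonzero section on the generic fibre of $\X^\circ$. After multiplying it by a suitable power of a local parameter at $0\in T$, it is regular and not identically zero along $(X_0)_{\reg}$. This proves \eqref{eq:psef}.

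\medskip

\emph{Step 3.}
In this step we prove (a). Let $X'\to X_0$ be a small projective modification which is locally factorial. Then $X'$ is klt. The strict transform $L'$ of $L$ is Cartier, and it is pseudoeffective by \eqref{eq:psef}. If $\pi\colon W\to X'$ is a resolution, then Theorem \ref{thm:GKKP}(a) gives an inclusion $\pi^*\OO_{X'}(L')\subseteq\Omega_W^r$. Lemma \ref{lem:forms}, applied to the MRC fibration of $W$, yields $r\leq r(X_0)$.

\medskip

\emph{Step 4.}
Assume that $X_0$ is canonical.

If $r=n$, then $K_{X_0}$ is pseudoeffective by Step 2. The canonical divisor of a resolution is then pseudoeffective too, so $r(X_0)=n$.

If $r=1$, then a resolution of a general fibre maps onto a curve of positive genus. All fibres near $X_0$ have rational singularities \cite{Elk78}, so $H^1(X_t,\OO_{X_t})\neq0$ for general $t$. By semicontinuity $H^1(X_0,\OO_{X_0})\neq0$. Hence a resolution of $X_0$ is irregular, and $r(X_0)\geq1$.

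This proves (b), and it reduces (c) to the case $n=3$ and $r=2$.

\medskip

\emph{Step 5.}
Finally, assume that $X_0$ is a terminal threefold and that $r=2$. Then $X_0$ is uniruled by Step 1. Take a small $\Q$-factorialisation and run the Minimal Model Program, to obtain a Mori fibre space $g\colon X'\to S$ with $X'$ terminal. The map $X_0\dashrightarrow X'$ extracts no divisors. Hence the strict transform $L'$ of $L$ is pseudoeffective and satisfies $\OO_{X'}(L')\subseteq\Omega_{X'}^{[2]}$.

Suppose that $S$ is a point. Then $X'$ is Fano of Picard number one, so $L'$ is either ample or torsion. The first case contradicts Theorem \ref{thm:GKKP}(b). In the second case, the cyclic cover defined by $L'$ is a klt Fano variety with a nonzero reflexive $2$-form. This form extends to a resolution by Theorem \ref{thm:GKKP}(a). That is impossible, since klt Fano varieties are rationally connected \cite{Zha06,HM07}.

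Therefore $\dim S>0$. As $X'$ has isolated singularities, a general fibre of $g$ is a Fano manifold contained in $X'_{\reg}$. By Lemma \ref{lem:forms}, $S$ is a surface and $\OO_{X'}(L')$ agrees generically with $g^*\omega_S$.

Since $\rho(X'/S)=1$, no divisor is contracted to a point by $g$, and the preimage of every irreducible curve on $S$ is irreducible. This preimage is also generically reduced, because $g$ has a section over a general very ample curve by Tsen's theorem. Hence $g$ is smooth outside a subset of codimension two in $X'$, and there $g^*\omega_S$ is a subbundle of $\Omega_{X'}^2$. It follows that $g^*K_S-L'$ is linearly equivalent to an effective divisor, and so $K_S$ is pseudoeffective. By Theorem \ref{thm:MP}, the surface $S$ is not uniruled. Thus $r(X_0)\geq2$, as required.
\end{proof}

\end{document}
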